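\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Cone}{\mathcal C}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\SH}{\mathscr H}
\newcommand{\SK}{\mathscr K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CD}{\mathcal D}
\newcommand{\CA}{\mathcal A}
\newcommand{\Lie}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\wZ}{\widehat Z}
\newcommand{\Mpc}{\operatorname{Mp}^c}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\done}{\hfill$\blacksquare$}

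\begin{document}

\title{Exact Dynamical Quantization of Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every co-oriented contact manifold has an exact dynamical quantization in the sense of Casals, Herczeg and Waldron. Indeed, each $\R^+$-equivariant formal quantum connection on the symplectization is the asymptotic expansion of an equivariant family of flat unitary connections. We also construct flat unitary connections quantizing an arbitrary contact form, which solves a problem of Chatterjee, G\"ormez and Waldron. Reeb dynamics enter once the grade zero part of these connections is required to converge. On a closed manifold, this is possible for all small $\hbar$ if and only if there is no contractible periodic Reeb orbit. It is possible along a sequence $\hbar\to0$ if and only if the Reeb flow on the universal cover is Zoll or has no periodic orbit. Finally, we discuss spheres, where this accounts for the discrete values of $\hbar$ in the Holstein--Primakoff mechanism.
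\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence of dynamical quantizations of contact manifolds at non-zero values of $\hbar$. Contact structures turn out always to be quantizable, whereas for a contact form the finer behavior of a quantization is dictated by the periodic orbits of its Reeb flow.

\subsection{Quantum Connections and Reeb Dynamics}
Throughout, $(Z,\xi)$ is a connected co-oriented contact manifold of dimension $2n+1\geq3$. A contact form for $\xi$ is denoted by $\alpha$, its Reeb field by $\rho$, and its Reeb flow by $\Phi_t$. In the approach of \cite{HW,HLW,CHW}, points of $Z$ record positions, momenta and time together, and the Schr\"odinger equation is parallel transport for a flat connection.

A symplectic vector bundle $E$ of rank $2m$ has a Hilbert bundle $\SH(E)$ of symplectic spinors, with fiber $L^2(\R^m)$. It comes with a Heisenberg map $s$, which sends vectors of $E$ to unbounded operators. Accordingly, sections and connections always refer to smooth sections with values in Schwartz functions; see Subsection~\ref{ssec:bundles}. Since zero curvature alone does not provide parallel transport in infinite dimensions, we build the latter into the definition.

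\begin{definition}\label{def:qc}
A connection $\nabla$ on $\SH(E)$ is a \emph{quantum connection} if there are a Hilbert bundle $\SK$ with locally constant unitary transition functions, and a fiberwise unitary map $U:\SH(E)\to\SK$, such that for every section $\Psi$ the section $U\Psi$ is smooth and
$$U\nabla\Psi=\nabla^\SK U\Psi .$$
Here $\nabla^\SK$ is the flat connection of $\SK$. By the \emph{holonomy} of $\nabla$ we mean that of $\SK$.\done
\end{definition}

A quantum connection preserves the inner product and obeys $\nabla^2=0$. In all our constructions, $U$ and $U^{-1}$ moreover preserve smooth Schwartz sections.

\subsubsection*{Strict Quantization}
A contact form makes $\xi$ symplectic and defines the calibration $\hat\kappa(u)=s(u-\alpha(u)\rho)$, an operator-valued 1-form on $Z$.

\begin{definition}\label{def:strict}
Let $\mathcal I\subseteq(0,\infty)$ accumulate at $0$. A family $\nabla^\hbar$, $\hbar\in\mathcal I$, of quantum connections on $\SH(\xi)$ is a \emph{strict quantization} of $(Z,\alpha)$ if, for every section $\Psi$,
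\begin{equation}\label{eq:remainder}
\nabla^\hbar\Psi-\frac{\alpha}{i\hbar}\Psi-\frac{\hat\kappa}{i\sqrt\hbar}\Psi
\end{equation}
stays bounded in the Hilbert norm as $\hbar\to0$, locally uniformly on $Z$. It has a \emph{grade zero limit} if \eqref{eq:remainder} converges in the same sense to $\nabla^0\Psi$, for some connection $\nabla^0$.\done
\end{definition}

The first condition expresses the asymptotics required in \cite[Section 1.1]{CHW}. The grade zero part $\nabla^0$ is the object from which \cite{CHW} extracts a connection on $\xi$.

\subsubsection*{Contact Quantization}
To quantize $\xi$ itself, one passes to the symplectization $\Cone\cong Z\times\R^+$, with Liouville form $\lambda=r^2\alpha$ and dilations $x_t(z,r)=(z,tr)$ generated by $X=r\partial_r$. The quotient of $T\Cone$ by the symplectic action $t^{-1}dx_t$ is the contractor bundle $\FZ\to Z$, and $\SH(T\Cone)$ is the pullback of $\SH(\FZ)$. Following \cite[Definitions 1.2 and 1.3]{CHW}, a \emph{contact quantization} is given by quantum connections $\nabla^\hbar$ on $\SH(T\Cone)$ such that $i\hbar\nabla^\hbar\to\lambda$ and
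\begin{equation}\label{eq:equiv}
\Big[\nabla^0_X+2\hbar\frac{\partial}{\partial\hbar},\nabla^\hbar\Big]=0 ,
\end{equation}
where $\nabla^0$ is the constant term in the expansion of $\nabla^\hbar$. Restricting to a section of $\Cone$ then gives a flat connection on $\SH(\FZ)$.

\subsection{Summary of Contributions}
The main theorem of \cite{CHW} is conditional. It produces a contact quantization out of an $\R^+$-equivariant strict quantization of an ambient contact manifold of dimension $2n+3$. In general, such an input is constructed there only as a formal series in $\sqrt\hbar$. Our first result removes the condition, and allows the entire series to be prescribed. Formal connections and the asymptotic relation $\sim$ are defined in Subsections~\ref{ssec:formal} and~\ref{ssec:orders}.

\begin{theorem}\label{thm:contact}
Let $(Z,\xi)$ be any co-oriented contact manifold, compact or not. Equivariant formal quantum connections exist on its symplectization. For each such connection $D$, there is a smooth family $\nabla^\hbar$, $\hbar>0$, of quantum connections on $\SH(T\Cone)$ which have trivial holonomy, satisfy \eqref{eq:equiv}, and obey
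$$\nabla^\hbar\sim D\qquad\text{to all orders as }\hbar\to0 .$$
In particular, $(Z,\xi)$ has a contact quantization. It is the restriction of an $\R^+$-equivariant strict quantization of the ambient contact manifold $(\Cone\times\R,\lambda+d\theta)$.
\end{theorem}

For a contact form, \cite[Problem 1.1]{CGW} asks for flat unitary connections on the full Hilbert bundle with $i\hbar\nabla^\hbar\to\alpha$. With sections understood as above, this always has a solution.

\begin{theorem}\label{thm:strict}
Every strict contact manifold has a strict quantization with trivial holonomy which is defined and smooth for all $\hbar>0$.
\end{theorem}

A grade zero limit, in contrast, need not exist. Recall that a Reeb flow is \emph{Zoll} if all its orbits are periodic with the same minimal period.

\begin{theorem}\label{thm:reeb}
Let $(Z,\alpha)$ be closed and let $\wZ\to Z$ be a connected regular cover. Consider the strict quantizations of $(Z,\alpha)$ which have a grade zero limit and whose holonomy is trivial on $\pi_1(\wZ)$.
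\begin{enumerate}[(a)]
\item If the Reeb flow of $\wZ$ has no periodic orbit, there is one which is defined and smooth for all $\hbar>0$.
\item If the Reeb flow of $\wZ$ is Zoll with period $T$, there is one defined for $\hbar=T/(2\pi k)$, $k=1,2,\ldots$, and it is asymptotic to all orders to a formal quantum connection. For every such quantization, $e^{iT/\hbar}$ converges as $\hbar\to0$ in its parameter set $\mathcal I$.
\item In all other cases there is none, whatever the set $\mathcal I$.
\end{enumerate}
\end{theorem}

For the universal cover the condition on holonomy is vacuous. The two extreme choices of cover give the following.

\begin{corollary}\label{cor:weinstein}
A closed strict contact manifold has a strict quantization with a grade zero limit, defined for all small $\hbar$, if and only if it has no contractible periodic Reeb orbit. There is one with trivial holonomy if and only if it has no periodic Reeb orbit at all.
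\end{corollary}

The Weinstein conjecture is thus equivalent to the non-existence of quantizations of the second kind.

Our connections depend on choices, and we make no claim that any formal series converges. In case (a) we obtain a limit at grade zero, but no expansion beyond it.

\subsection{Related Systems and Works}
Formal flat connections originate with Fedosov \cite{Fed}. Their contact versions are developed in \cite{HLW,CHW,ES}, and the algebra in Section~\ref{sec:formal} is an adaptation of these works. Elfimov and Sharapov \cite{ES} find obstructions along periodic Reeb orbits to the formal quantization of observables. The obstruction in Theorem~\ref{thm:reeb} is of a different nature, since formal connections always exist.

Beyond formality, the closest results are those for the standard $S^3$ in \cite{CHW} and the standard $S^7$ in \cite{CGW}. Both use homogeneity, and yield unitary strict connections on finite-rank subbundles at discrete values of $\hbar$. Theorem~\ref{thm:reeb}(b) applies to every closed Zoll contact manifold and to the whole Hilbert bundle. Non-formal quantization of observables is studied, for instance, in \cite{BG} for closed contact manifolds and in \cite{CLL} for K\"ahler manifolds.

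Several of our tools are borrowed. Patching Darboux charts with a partition of unity is in the spirit of Fedosov's asymptotic operator representations \cite{FedBook}. Lemma~\ref{lem:sum} is a Borel summation. Lemma~\ref{lem:complete} is a quantitative form of the Eilenberg swindle, related to the triviality of Hilbert bundles \cite{DD}. Smearing functions along a flow, as in Lemma~\ref{lem:smear}, is used in the theory of Rokhlin dimension \cite{HSWW}. Finally, the special role of periodic flows has a classical counterpart in the clustering of Laplace spectra \cite{DG,Helton}.\\

\noindent{\bf Structure}: Section~\ref{sec:formal} compares a formal connection with the flat models given by Darboux charts. Section~\ref{sec:exact} turns this comparison into an exact connection. Theorem~\ref{thm:contact} is proved in Section~\ref{sec:contact}, and Theorems~\ref{thm:strict} and~\ref{thm:reeb} in Section~\ref{sec:strict}. Section~\ref{sec:examples} contains examples.

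\section{Formal Dynamical Quantization}\label{sec:formal}

We write $\e=\sqrt\hbar$ and $\N=\{0,1,2,\ldots\}$.

\subsection{Hilbert Bundles}\label{ssec:bundles}
For $I\subseteq\N^d$ and $p\in\R$, let
$$\|\psi\|_p^2=\sum_{i\in I}(1+|i|)^{2p}|\psi_i|^2 ,\qquad \|\psi\|=\|\psi\|_0,$$
and let $\CS(I)\subseteq\ell^2(I)$ be the Fr\'echet space on which all these norms are finite. A family $B(z)$ of continuous linear maps between such spaces is \emph{smooth} if $z\mapsto B(z)\psi$ is smooth for every $\psi$. By the Banach--Steinhaus theorem, its derivatives are smooth families, equicontinuous over compact sets, and compositions are smooth and obey the Leibniz rule.

A \emph{Schwartz bundle} is a bundle with fiber $\ell^2(I)$ whose transition functions are unitary and restrict to smooth families on $\CS(I)$. Its sections are locally smooth maps to $\CS(I)$, and a connection is locally $d$ plus a smooth family of operators. Finite direct sums of Schwartz bundles are Schwartz bundles. So is $\SK^\infty:=\SK\otimes\ell^2(\N)$, whose elements we write as sequences.

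Let $s$ be the Schr\"odinger representation of $(\R^{2m},\omega_0)$ on $\mathcal H=L^2(\R^m)$, normalized by $[s(u),s(v)]=-i\omega_0(u,v)$. The Hermite basis identifies $\mathcal H$ with $\ell^2(\N^m)$, the Schwartz functions with $\CS=\CS(\N^m)$, and the number operator $\hat N$ with $|i|$. We use the following standard facts \cite{Folland,RR}.
\begin{enumerate}[(M1)]
\item A polynomial of degree $d$ in the $s(v)$ shifts eigenvalues of $\hat N$ by at most $d$, and is bounded from $\|\cdot\|_{p+d/2}$ to $\|\cdot\|_p$. For $p\in\N$, $\|\psi\|_p$ is equivalent to the sum of the Hilbert norms of the monomials of degree at most $2p$ applied to $\psi$.
\item A continuous operator on $\CS$ that commutes with every $s(v)$ is a scalar.
\item The unitaries $g$ such that $gs(v)g^{-1}=s(\bar gv)$, for some $\bar g\in\Sp(2m)$ and all $v$, form a circle extension $\Mpc$ of $\Sp(2m)$. It acts smoothly on $\CS$, and its Lie algebra consists of the skew-hermitean sums of quadratic and constant terms. The extension splits over $U(m)$, by the action that fixes the vacuum. This action commutes with $\hat N$.
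\end{enumerate}

Given a symplectic vector bundle $E$, choose a compatible complex structure and let $\SH(E)$ be the Schwartz bundle associated with this action of $U(m)$. Both $s$ and $\hat N$ are then globally defined. The pair $(\SH(E),s)$ is independent of the choice up to isomorphism: two compatible complex structures are conjugate by the exponential of a section of $\mathfrak{sp}(E)$, and this lifts to $\Mpc$. Its projectivization is the bundle used in \cite{CHW}.

\subsection{Formal Quantum Connections}\label{ssec:formal}
We treat two cases together. In the \emph{strict case}, the base is $(Z,\alpha)$ and $E=\xi$. In the \emph{conic case}, the base is $\Cone$, $E=T\Cone$, $\hat\kappa=s$, and $\alpha$ stands for $\lambda$. In both cases $\SH:=\SH(E)$ and
\begin{equation}\label{eq:kk}
[\hat\kappa(u),\hat\kappa(v)]=-i\,d\alpha(u,v).
\end{equation}

A \emph{Weyl form} is a differential form with values in polynomials in the operators $s(v)$, of locally bounded degree. Commutators of forms are graded, and we set $\delta b=\frac1i[\hat\kappa,b]$. Let $f_a$ be a local frame of $E$, with dual forms $e^a$ annihilating $\rho$ in the strict case. Let $y^a$ be the hermitean linear generators with $\frac1i[s(f_a),y^b]=\delta_a^b$. On Weyl-ordered symbols, $\delta=e^a\wedge\partial/\partial y^a$. On symbols of total degree $k>0$ in the $y^a$ and $e^a$, put $\delta^{-1}=k^{-1}y^a\iota_{f_a}$, and put $\delta^{-1}=0$ if $k=0$. Then
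\begin{equation}\label{eq:hodge}
\delta\delta^{-1}+\delta^{-1}\delta=1-\sigma ,
\end{equation}
where $\sigma$ extracts the terms containing no $y^a$ and no $e^a$. Thus $\sigma$ vanishes on 2-forms. On 1-forms it vanishes in the conic case, and in the strict case $\sigma b$ is $\alpha$ times the constant term of $b(\rho)$. The operators $\delta$ and $\delta^{-1}$ are tensorial, independent of the frame, and commute with taking adjoints.

A \emph{spinor connection} is one whose local connection forms take values in the Lie algebra of $\Mpc$. It is \emph{torsion-free} if $[\nabla^0,\hat\kappa]=0$. In the strict case this implies
\begin{equation}\label{eq:reebpart}
[\nabla^0_\rho,s(v)]=s([\rho,v]),\qquad v\in\Gamma(\xi).
\end{equation}

\begin{definition}
A \emph{formal quantum connection} is a series
$$D=\frac{\alpha}{i\e^2}+\frac{\hat\kappa}{i\e}+\nabla^0+\sum_{k\geq1}\e^k\hat a_k,\qquad D^2=0,$$
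where $\nabla^0$ is a torsion-free spinor connection and the $\hat a_k$ are skew-hermitean Weyl 1-forms. Its truncation after $\e^k$ is denoted by $D_{\leq k}$. In the conic case, $D$ is \emph{equivariant} if $\nabla^0$ is pulled back from $\SH(\FZ)$ and $x_t^*\hat a_k=t^{-k}\hat a_k$.\done
\end{definition}

We shall use two kinds of symmetry. In the conic case, \emph{invariant} means invariant under $(z,r,\e)\mapsto(z,tr,t\e)$. Examples are $\lambda/\e^2$, $\hat\kappa/\e$, $\e\delta^{-1}$, and equivariant formal quantum connections.

In the strict case, suppose that $\Phi_T=\mathrm{id}$ and that the complex structure on $\xi$ is invariant under the flow. Then $d\Phi_t$ induces an action of $\R/T\mathbb Z$ on $\SH$, with generator $\Lie_\rho$. We call $D$ \emph{basic} if it is invariant under this action and $D_\rho=\Lie_\rho+1/(i\e^2)$.

\begin{lemma}\label{lem:fedosov}
Every torsion-free spinor connection $\nabla^0$ extends to a formal quantum connection $D$. If $D_{\leq0}$ is equivariant, or basic, then $D$ can be chosen with the same property.
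\end{lemma}

\begin{proof}
By \eqref{eq:kk} and torsion-freeness, the curvature of $D_{\leq0}$ is $(\nabla^0)^2$. Suppose that $D_{\leq k}$ has curvature $\e^kF_k+O(\e^{k+1})$. The lowest term of the Bianchi identity is $\delta F_k=0$. By \eqref{eq:hodge}, the skew-hermitean form $\hat a_{k+1}=-\delta^{-1}F_k$ obeys $\delta\hat a_{k+1}=-F_k$, so the curvature of $D_{\leq k+1}$ is $O(\e^{k+1})$. This recursion preserves invariance. If $D_{\leq k}$ is basic, then $\iota_\rho F_k=0$, and hence $\iota_\rho\hat a_{k+1}=0$.
\end{proof}

\subsection{Darboux Charts}\label{ssec:charts}
Let $\lambda_0=\frac12\omega_0(y,dy)$ on $\R^{2m}$. A \emph{Darboux chart} consists of an open set $O$, a map $(f,\theta):O\to\R^{2m}\times\R$ with $\alpha=d\theta+f^*\lambda_0$, and a smooth unitary map $g:\SH|_O\to\mathcal H$ with $gs(v)g^{-1}=s(df(v))$ for $v\in E$. Here $df|_E$ is a symplectic isomorphism, so $g$ exists by (M3) when $O$ is contractible. Define
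\begin{equation}\label{eq:W}
W^\e=\exp\Big(\frac{\theta}{i\e^2}+\frac{s(f)}{i\e}\Big)\,g .
\end{equation}
For $Y=s(f)/(i\e)$ we have $e^{-Y}d(e^Y)=dY-\frac12[Y,dY]=s(df)/(i\e)+f^*\lambda_0/(i\e^2)$. Therefore
\begin{equation}\label{eq:model}
D_O:=(W^\e)^{-1}\circ d\circ W^\e=\frac{\alpha}{i\e^2}+\frac{\hat\kappa}{i\e}+\nabla^0_O,\qquad \nabla^0_O=g^{-1}\circ d\circ g .
\end{equation}
Since $D_O$ is flat, $\nabla^0_O$ is torsion-free. Averaging such connections with a partition of unity gives global torsion-free spinor connections.

In the strict case, we use charts adapted to the flow. By Darboux's theorem, through each point passes a transverse disk $\Delta$ with coordinates $y$, centered at that point, in which $\alpha|_\Delta=\lambda_0$. A \emph{flow box} is the image $O$ of an embedding $(t,y)\mapsto\Phi_t(y)$ of $(-L,L)\times\Delta$. On it, $\alpha=dt+\lambda_0$. For any torsion-free spinor connection $\nabla^0$, the difference $\nabla^0_{O,\rho}-\nabla^0_\rho$ is an imaginary function, by \eqref{eq:reebpart} and (M2). Multiplying $g$ by a phase, obtained by integrating this function in $t$, we shall always arrange that
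\begin{equation}\label{eq:phase}
\nabla^0_{O,\rho}=\nabla^0_\rho .
\end{equation}

\subsection{Local Intertwiners}
Given $D$ and a Darboux chart, put $\CD b=D_O\circ b-(-1)^{\deg b}\,b\circ D$ for series of Weyl forms $b$ on $O$. Then $\CD^2=0$, and $\CD$ is $\e^{-1}\delta$ plus terms of non-negative order in $\e$.

\begin{lemma}\label{lem:intertwine}
Let $\chi$ be a smooth real function on $O$. In each of the following situations there is a series $B=\chi+\sum_{k\geq1}\e^kB_k$ of Weyl $0$-forms, supported in $\operatorname{supp}\chi$, with the stated properties.
\begin{enumerate}[(i)]
\item In the conic case, $\CD B=0$. If $D$, $D_O$ and $\chi$ are invariant, so is $B$.
\item In the strict case, if $D$ and $D_O$ are basic and $\rho\chi=0$, then $\CD B=0$.
\item In the strict case, if \eqref{eq:phase} holds, then $B=\chi+\e B_1$ with $B_1$ of degree at most $3$, and $\CD B=(\rho\chi)\,\alpha+O(\e)$.
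\end{enumerate}
\end{lemma}

\begin{proof}
We have $\CD\chi=G_0+O(\e)$, where $G_0=d\chi+\chi(\nabla^0_O-\nabla^0)$. Suppose that $\CD B_{\leq k}=\e^kG_k+O(\e^{k+1})$. Then $\CD^2=0$ gives $\delta G_k=0$. Setting $B_{k+1}=-\delta^{-1}G_k$, we find from \eqref{eq:hodge} that
$$\CD B_{\leq k+1}=\e^k\sigma G_k+O(\e^{k+1}).$$
This step preserves supports and invariance. In case (i), $\sigma G_k=0$. In case (ii), $\iota_\rho\CD B_{\leq k}=[\Lie_\rho,B_{\leq k}]=0$, so again $\sigma G_k=0$. In case (iii) we stop after one step: $G_0$ has degree at most $2$, and $G_0(\rho)=\rho\chi$.
\end{proof}

\section{From Formal to Exact Connections}\label{sec:exact}

The plan is to assemble the local intertwiners into an isometric embedding of $\SH$ in a flat bundle. We then make the embedding surjective, by changing it only on states with $\hat N$ of order at least $1/\e$.

\subsection{Orders of Magnitude}\label{ssec:orders}
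Let $B^\e$ be a family of maps between Schwartz bundles, smooth in the base point $z$ and in $\e>0$. Let $\partial$ denote a monomial in the coordinate vector fields and $\e\partial_\e$. In local trivializations, consider the estimate
\begin{equation}\label{eq:est}
\|\partial B^\e(z)\psi\|_p\leq C\e^k\|\psi\|_q,\qquad 0<\e\leq1,
\end{equation}
for $z$ in a compact set.

\begin{definition}
The family $B^\e$ is $O(\e^k)$ if, for every compact set, $p\in\N$ and $\partial$, estimate \eqref{eq:est} holds for some $C$ and $q$. It is so \emph{without loss} if one can take $q=p$. It is \emph{negligible} if it is $O(\e^k)$ for all $k$. It is \emph{moderate} if, for every compact set, $p$ and $\partial$, the estimate holds for some $C$, $q$ and $k\in\mathbb Z$. We write $B^\e\sim\sum\e^kB_k$ if, for each $k$, the difference between $B^\e$ and the partial sum through $\e^k$ is $O(\e^{k+1})$. The same notation applies to connections.\done
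\end{definition}

Orders add under composition, so asymptotic expansions can be multiplied. Moderate families are closed under composition, and all these properties survive tensoring with the identity of $\ell^2(\N)$. If $B$ is negligible, then so is $B'B$ for moderate $B'$, and so is $BB'$ for $B'=O(\e^k)$. We shall also let $\e$ range over a sequence tending to $0$, in which case derivatives in $\e$ are omitted.

Conjugation by the exponential in \eqref{eq:W} shifts each $s(v)$ by a scalar of size $O(\e^{-1})$. Differentiating this exponential multiplies it by a polynomial of degree one with coefficients $O(\e^{-2})$. Hence (M1) and (M3) give, on compact subsets of a chart,
\begin{equation}\label{eq:West}
\|\partial W^\e\psi\|_p\leq C\e^{-4(p+|\partial|)}\|\psi\|_{p+|\partial|},
\end{equation}
and the same bound for $(W^\e)^*$.

\subsection{Summation}
Let $\varpi:\wZ\to Z$ be a regular cover, and let $\varpi_*$ denote summation over its fibers. In this subsection and the next, $\SH=\SH(E)$ for any symplectic vector bundle $E\to Z$ of positive rank.

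\begin{lemma}\label{lem:sum}
Let $B_j=\chi_j+\sum_{k\geq1}\e^kB_{j,k}$, $j\in\N$, be series of Weyl $0$-forms on $\wZ$, supported in compact sets $K_j$ whose images in $Z$ form a locally finite family. Suppose that the $\chi_j$ are real functions with $\sum_j\varpi_*\chi_j^2=1$, and put $S=\sum_j\varpi_*(B_j^*B_j)$. Then there are smooth families $C_j^\e$, supported in $K_j$, such that
$$\sum_j\varpi_*(C_j^*C_j)=1,\qquad C_j\sim B_jS^{-1/2},$$
and $C_j$, $C_j^*$ are $O(1)$ without loss. If $\deg B_{j,k}\leq d_k$ for all $j$, the indices $q$ in the estimates for this expansion depend on the $B_j$ only through the $d_k$.
\end{lemma}

\begin{proof}
Fix a smooth $c:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let $d\geq1$ bound the degree of $B_{j,k}$, and put $\Pi_{j,k}=c(\e^{1/d}(1+\hat N))$. Then $1-\Pi_{j,k}$ is negligible, with indices $q$ depending only on $d$. By (M1), $B_{j,k}\Pi_{j,k}$ and its adjoint are $O(\e^{-1/2})$ without loss. Define
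$$\widetilde B_j=\chi_j+\sum_{k\geq1}c(\e/\e_{j,k})\,\e^kB_{j,k}\Pi_{j,k}.$$
Here $\e_{j,k}\leq2^{-k}$ is chosen so small that the $k$th term, its adjoint, and their derivatives of order at most $k$ have operator norm at most $\varsigma_j2^{-k}\e^{k-3/4}$ for each $\|\cdot\|_p$ with $p\leq k$. These norms are measured in finitely many trivializations covering $K_j$. The constants $\varsigma_j>0$ are chosen with $\sum_j\varsigma_j^2n_j\leq1/100$, where $n_j$ bounds the number of points of $K_j$ in a fiber of $\varpi$.

The sum is locally finite in $\e>0$. Its terms after the $(k+1)$st add up to $O(\e^{k+1})$ without loss, and each term differs from the corresponding term of $B_j$ by a negligible family. Thus $\widetilde B_j\sim B_j$ and $\widetilde B_j^*\sim B_j^*$, with indices $q$ determined by the degrees.

Let $\Theta=\sum_j\varpi_*(\widetilde B_j^*\widetilde B_j)-1$. The column with entries $\widetilde B_j$ is within $1/10$ of the isometric column with entries $\chi_j$, so $\Theta$ has Hilbert operator norm less than $1/2$. Also, $\Theta$ is $O(\e^{1/4})$ without loss. For $(z,\e)$ in a compact set, $\Theta$ acts within a fixed finite sum of eigenspaces of $\hat N$ and vanishes on its complement. Hence $(1+\Theta)^{-1/2}$ is a smooth family.

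A derivative $\partial(\Theta^l)$ is a sum of $l^{|\partial|}$ products. Each has operator norm at most $(C\e^{1/4})^l$ for $\|\cdot\|_p$, with $C$ independent of $l$. So the tail of the binomial series for $(1+\Theta)^{-1/2}$, starting with the $l$th term, is $O(\e^{l/4})$ without loss. It follows that $(1+\Theta)^{-1/2}$ is $O(1)$ without loss and is asymptotic to $S^{-1/2}$. Now take $C_j=\widetilde B_j(1+\Theta)^{-1/2}$. The indices $q$ for its expansion come from finite products of the $\widetilde B_j$ and $\widetilde B_j^*$, which proves the last assertion.
\end{proof}

\subsection{Unitary Completion}

\begin{lemma}\label{lem:complete}
Let $V^\e:\SH\to\SK$ be a family of isometries into a Schwartz bundle, with $V$ and $V^*$ moderate. There is a family of unitaries $U^\e:\SH\to\SK^\infty$ such that $U$ and $U^*$ are moderate and $U-(V,0,0,\ldots)$ is negligible.
\end{lemma}

\begin{proof}
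{\bf First Step.} We show that any Schwartz bundle $\mathscr E$, with fiber $\ell^2(I)$ and $I\subseteq\N^d$, admits a moderate family of isometries $\jmath:\mathscr E\to\SH$ whose adjoint is negligible.

Choose a locally finite partition $\sum_{a\in\N}u_a^2=1$, with $u_a$ supported in an open set where $\mathscr E$ and $\SH$ have trivializations $t_a$ and $t_a'$. We take $t_a'$ to come from a unitary frame of $E$. Choose $b\in C_c^\infty(-1,1)$ with $\sum_{l\in\N}b(x-l)^2=1$ for $x\geq0$. Iterating the Cantor pairing gives a polynomial injection $\nu:\N\times\N\times\N^d\to\N$ with $\nu(a,l,i)\geq\max(l,|i|)$. Let $J_{a,l}:\ell^2(I)\to\mathcal H$ send the $i$th basis vector to the Hermite function with index $(\nu(a,l,i),0,\ldots,0)$. Put
$$\jmath^\e=\sum_{a,l}u_a\,b(\e^{-1}-l)\,(t_a')^{-1}J_{a,l}\,t_a .$$
Different summands take values in disjoint collections of eigenspaces of $\hat N$, so $\jmath^\e$ is an isometry. Over a compact set only finitely many $a$ occur, and only those $l$ with $|l-\e^{-1}|<1$ contribute. With $\mu=\deg\nu$, we have
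$$\|J_{a,l}\psi\|_p\leq C_{a,p}(1+l)^{\mu p}\|\psi\|_{\mu p},\qquad \|J_{a,l}^*\psi\|_p\leq(1+l)^{-k}\|\psi\|_{p+k}\quad(k\in\N).$$
Each derivative $\e\partial_\e$ costs at most a factor $\e^{-1}$. Hence $\jmath$ is moderate and $\jmath^*$ is negligible.

{\bf Second Step.} Apply this to $\mathscr E=(\SK^\infty)^\infty$. For $\psi\in\SH$, write $\jmath^*\psi=(w_0,w_1,\ldots)$ with $w_l\in\SK^\infty$, and define
$$\Lambda:\SH\to\SH\oplus\SK^\infty,\qquad \Lambda\psi=\big(\psi-\jmath\jmath^*\psi+\jmath(w_1,w_2,\ldots)\,;\,w_0\big).$$
This is unitary, with inverse $(\psi;w)\mapsto\psi-\jmath\jmath^*\psi+\jmath(w,w_0,w_1,\ldots)$. The map $\psi\mapsto\Lambda\psi-(\psi;0)$ is a moderate family composed with $\jmath^*$, so it is negligible.

Next let $P=VV^*$ and $Q=1-P$, and define $\Sigma:\SH\oplus\SK^\infty\to\SK^\infty$ by
$$\Sigma(\psi;k_0,k_1,\ldots)=(V\psi+Qk_0,\ Pk_0+Qk_1,\ Pk_1+Qk_2,\ \ldots).$$
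This too is unitary, with inverse $(k_0,k_1,\ldots)\mapsto(V^*k_0;\,Qk_0+Pk_1,\,Qk_1+Pk_2,\ldots)$. The four displayed maps are moderate. Thus $U=\Sigma\Lambda$ has the required properties.
\end{proof}

\subsection{Gluing}\label{ssec:glue}
Fix a formal quantum connection $D$. In the strict case, \emph{gluing data} consist of a regular cover $\varpi:\wZ\to Z$ with finitely generated deck group $\Gamma$, Darboux charts $O_j\subseteq\wZ$, and series $B_j$ as in Lemma~\ref{lem:sum} with $K_j\subset O_j$. Finite families are padded with zeros. We write $W_j$, $D_j$ and $\CD_j$ for the objects attached to $O_j$.

In the conic case we take the trivial cover and invariant $D$, $W_j$ and $B_j$. We require the hypotheses of Lemma~\ref{lem:sum} on the slice $\{r=1\}\cong Z$. Both lemmas above are applied on this slice, and the resulting families are extended by the rule $B^\e(z,r)=B^{\e/r}(z,1)$. On invariant families $r\partial_r=-\e\partial_\e$, so this extension preserves all estimates and expansions.

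Let $\SK$ be the flat bundle with fiber
$$\SK_z=\ell^2(\varpi^{-1}z)\otimes\ell^2(\N)\otimes\mathcal H .$$
Its holonomy is a multiple of the regular representation of $\Gamma$. To make it a Schwartz bundle, number the elements of $\Gamma$ by $1,2,\ldots$ in order of non-decreasing word length $|\cdot|$. Let $\beta(l)$ be the size of the ball of radius $l$. If $\gamma\neq1$, the numbers of $\gamma_0\gamma$ and $\gamma\gamma_0$ are at most $\beta(|\gamma_0|+1)\beta(|\gamma|-1)$. This is at most $\beta(|\gamma_0|+1)$ times the number of $\gamma$. So translations are bounded for every $\|\cdot\|_p$, as needed.

With $C_j$ from Lemma~\ref{lem:sum}, define $V^\e:\SH\to\SK$ to have components
$$(V^\e(z)\psi)_{\hat z,j}=W_j^\e(\hat z)\,C_j^\e(\hat z)\psi,\qquad \hat z\in\varpi^{-1}z .$$
Locally only finitely many of these are non-zero. Then $V$ is an isometry, and $V$ and $V^*$ obey \eqref{eq:West}, so they are moderate. Lemma~\ref{lem:complete} gives $U$, and
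$$\nabla^\hbar:=(U^\e)^*\circ\nabla^{\SK^\infty}\circ U^\e$$
is a quantum connection whose holonomy is trivial on $\pi_1(\wZ)$. Regard $\SK$ as the first summand of $\SK^\infty$. Since $U-V$ is negligible and the coefficients of $D_{\leq k}$ are $O(\e^{-2})$,
\begin{equation}\label{eq:compare}
\nabla^\hbar-D_{\leq k}=U^*\big(\nabla^\SK V-VD_{\leq k}\big)+\text{negligible}.
\end{equation}
By \eqref{eq:model}, the term in parentheses has components
\begin{equation}\label{eq:components}
W_j\,(D_jC_j-C_jD_{\leq k}).
\end{equation}

\begin{proposition}\label{prop:glue}
\begin{enumerate}[(i)]
\item If $\CD_jB_j=0$ for all $j$, then $\nabla^\hbar\sim D$.
\item Suppose that the $B_j$ are given by Lemma~\ref{lem:intertwine}(iii), and put $\eta^2=\sum_j\varpi_*(\rho\chi_j)^2$. For $\e\leq1$ and tangent vectors $u$ in a compact subset of $TZ$,
$$\big\|(\nabla^\SK V-VD_{\leq0})(u)\,\psi\big\|\leq\eta\,|\alpha(u)|\,\|\psi\|+C\e\|\psi\|_q ,$$
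where $q$ is independent of the gluing data.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $D$ and $D_j$ are formally unitary, we have the identities
\begin{align*}
[D,S]&=\sum_j\varpi_*\big((\CD_jB_j)^*B_j+B_j^*\,\CD_jB_j\big),\\
\CD_j(B_jS^{-1/2})&=(\CD_jB_j)S^{-1/2}+B_j[D,S^{-1/2}].
\end{align*}

(i) Here $[D,S]=0$, so $\CD_j(B_jS^{-1/2})=0$. Hence $D_jC_j-C_jD_{\leq k}=O(\e^{k+1})$. The factors $U^*$ and $W_j$ in \eqref{eq:compare} and \eqref{eq:components} are moderate and independent of $k$. So, for a given compact set, $p$ and $\partial$, the family $\nabla^\hbar-D_{\leq k}$ satisfies \eqref{eq:est} with exponent $k+1-l$, where $l\in\N$ is independent of $k$. Apply this with $k+l$ in place of $k$, and use $D_{\leq k+l}-D_{\leq k}=O(\e^{k+1})$.

(ii) Now $[D,S]=\rho\big(\sum_j\varpi_*\chi_j^2\big)\,\alpha+O(\e)=O(\e)$. The Leibniz rule and the binomial series give $[D,S^{-1/2}]=O(\e)$. Therefore
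$$D_jC_j-C_jD_{\leq0}=(\rho\chi_j)\,\alpha+O(\e).$$
The index $q$ in this estimate is independent of the data, by the last assertion of Lemma~\ref{lem:sum} and the bound $\deg B_{j,1}\leq3$. The claim follows from \eqref{eq:components}, because the $W_j$ are unitary.
\end{proof}

\section{Dynamical Quantization of $(Z,\xi)$}\label{sec:contact}

We now prove Theorem~\ref{thm:contact}. By Darboux's theorem, $Z$ has a locally finite cover by contractible open sets that embed in the standard contact sphere $S^{2n+1}$, preserving co-orientations. Let $O_j\subseteq\Cone$ be the cones over these sets. The embeddings lift to maps
$$f_j:O_j\to\R^{2n+2},\qquad f_j^*\lambda_0=\lambda,\qquad f_j\circ x_t=tf_j .$$
The frame $df_j$ is invariant under $t^{-1}dx_t$, so it descends to $\FZ$, and we may choose $g_j$ pulled back from $Z$. With $\theta_j=0$, we obtain Darboux charts for which $W_j$ is invariant and $\nabla^0_{O_j}$ is pulled back from $Z$.

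Choose a subordinate partition $\sum_j\chi_j^2=1$ on $Z$, with compact supports. Then $\sum_j\chi_j^2\nabla^0_{O_j}$ is a torsion-free spinor connection pulled back from $Z$. By Lemma~\ref{lem:fedosov}, equivariant formal quantum connections exist.

Let $D$ be any one of them. Lemma~\ref{lem:intertwine}(i) provides invariant series $B_j$ with $\CD_jB_j=0$. By Proposition~\ref{prop:glue}(i), the resulting quantum connections
$$\nabla^\hbar=U^*\circ d\circ U,\qquad U=U^{\sqrt\hbar/r}(z),$$
satisfy $\nabla^\hbar\sim D$. They have trivial holonomy, and their constant term is the connection $\nabla^0$ of $D$. As $\nabla^0$ is pulled back from $Z$, we have $\nabla^0_X=r\partial_r$. The vector field $r\partial_r+2\hbar\partial_\hbar$ annihilates $\sqrt\hbar/r$, and this gives \eqref{eq:equiv}. The quotient of $\SH(T\Cone)$ by $\nabla^0$-transport along rays is $\SH(\FZ)$. Thus we have a contact quantization.

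Finally, let $M=\Cone\times\R$ carry the contact form $A=\lambda+d\theta$ and the action $(z,r,\theta)\mapsto(z,tr,t^2\theta)$. This action scales $A$ by $t^2$, and $A$ evaluated on its generator is $2\theta$, which vanishes exactly on $\Cone$. So $M$ is an ambient contact manifold in the sense of \cite{CHW}. Its contact distribution and calibration are pulled back from $\Cone$. The connections
$$\nabla^\hbar+\frac{d\theta}{i\hbar}=\big(e^{\theta/(i\hbar)}U\big)^*\circ d\circ\big(e^{\theta/(i\hbar)}U\big)$$
form a strict quantization of $(M,A)$. It is equivariant because $\theta/\hbar$ is invariant, and it restricts to $\nabla^\hbar$ on $\{\theta=0\}$.\qed

\begin{remark}
The section of $\Cone$ given by the contact form $\Omega^2\alpha$ is $r=\Omega(z)$. The corresponding connection on $\SH(\FZ)$ is trivialized by $U^{\sqrt\hbar/\Omega(z)}(z)$. A single family $U^\e$ therefore serves all contact forms of $\xi$.\done
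\end{remark}

\section{Strict Dynamical Quantization}\label{sec:strict}

In Subsections~\ref{ssec:bounded} and~\ref{ssec:aperiodic}, we fix a formal quantum connection $D$ on $(Z,\alpha)$, which exists by Lemma~\ref{lem:fedosov}.

\subsection{Proof of Theorem~\ref{thm:strict}}\label{ssec:bounded}
Take $\wZ=Z$, a locally finite cover by small flow boxes, and a subordinate partition $\sum_j\chi_j^2=1$ with compact supports. Let $B_j$ be given by Lemma~\ref{lem:intertwine}(iii). Since $U^*$ preserves the Hilbert norm, \eqref{eq:compare} and Proposition~\ref{prop:glue}(ii) show that $(\nabla^\hbar-D_{\leq0})\Psi$ is locally uniformly bounded as $\hbar\to0$. The holonomy is trivial.\qed

\subsection{Flows without Periodic Orbits}\label{ssec:aperiodic}
From now on $Z$ is closed, so the deck group of $\wZ$ is finitely generated and the Reeb flow is complete. To obtain a grade zero limit, we must make the function $\eta$ small.

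\begin{lemma}\label{lem:smear}
Suppose that the Reeb flow of $\wZ$ has no periodic orbit, and let $\eta_0>0$. There are finitely many real functions $\chi_j$, each compactly supported in a flow box of $\wZ$, such that
$$\sum_j\varpi_*\chi_j^2=1,\qquad \sum_j\varpi_*(\rho\chi_j)^2\leq\eta_0^2 .$$
\end{lemma}

\begin{proof}
For large $L$, choose a real $\phi\in C_c^\infty(-L,L)$ with $\int\phi^2=1$ and $\int(\phi')^2\leq\eta_0^2/4$. Every compact orbit segment in $\wZ$ is embedded. Hence each point is the center of a flow box $(-L-1,L+1)\times\Delta$, for a small enough disk $\Delta$. By compactness of $Z$, there are finitely many such boxes $O_a$, and real functions $u_a$ compactly supported in their middle parts $(-1,1)\times\Delta_a$, with $\sum_a\varpi_*u_a^2=1$.

Let $h_l$ be a real orthonormal basis of $L^2(-1,1)$, and put
$$\chi_{a,l}(t,y)=\int_{-1}^1\phi(t-t')\,u_a(t',y)\,h_l(t')\,dt' .$$
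These functions are smooth and compactly supported in $O_a$. By Parseval's identity, on all of $\wZ$,
$$\sum_l\chi_{a,l}^2=\int\phi(t)^2\,(u_a\circ\Phi_{-t})^2\,dt,\qquad \sum_l(\rho\chi_{a,l})^2=\int\phi'(t)^2\,(u_a\circ\Phi_{-t})^2\,dt .$$
Thus $\sum\varpi_*\chi_{a,l}^2=1$ and $\sum\varpi_*(\rho\chi_{a,l})^2\leq\eta_0^2/4$. By Dini's theorem, some finite partial sum $w^2$ of the first series is at least $1/4$ everywhere. Divide the functions occurring in it by $w\circ\varpi$. For a vector-valued function $v$, the derivative of $v/|v|$ has norm at most $|v'|/|v|$, and this gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reeb}(a)]
For $l\geq1$, apply Lemma~\ref{lem:smear} with $\eta_0=1/l$, then Lemma~\ref{lem:intertwine}(iii) and Subsection~\ref{ssec:glue}. This gives isometries $V_l:\SH\to\SK$ into one and the same bundle. Fix a metric on $Z$ with $|\alpha|\leq1$, and finitely many compact coordinate patches covering $Z$ in which to measure norms. The families $V_l$ and $V_l^*$ obey \eqref{eq:West} with constants $C_{l,p,\partial}$. They also obey Proposition~\ref{prop:glue}(ii), for unit vectors $u$, with constants $C_l$ and a common index $q$.

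Choose $0<\e_{l+1}\leq\e_l/4\leq1/4$ so small that
$$\e_lC_l\leq1/l,\qquad \e_l(1+l)^pC_{l,p,\partial}\leq1\quad\text{for }p,|\partial|\leq l .$$
Choose smooth functions $b_l(\e)$ with $\sum_lb_l^2=1$, where $b_1$ is supported in $[\e_2/2,\infty)$ and $b_l$ in $[\e_{l+1}/2,\e_l]$ for $l\geq2$. On the overlap $[\e_{l+1}/2,\e_{l+1}]$ we take $b_l$ and $b_{l+1}$ to be the cosine and sine of $\frac\pi2c(\e/\e_{l+1})$, with $c$ as in Lemma~\ref{lem:sum}. Then each $(\e\partial_\e)^kb_l$ is bounded uniformly in $l$.

The family $V=(b_1V_1,b_2V_2,\ldots):\SH\to\SK^\infty$ consists of isometries. The exponents in \eqref{eq:West} do not depend on $l$, and by our choice of $\e_l$ the constants are absorbed in one further power of $\e^{-1}$. So $V$ and $V^*$ are moderate. On the support of $b_l$, with $l\geq2$, the error in Proposition~\ref{prop:glue}(ii) for $V_l$ is at most $(2/l)\|\psi\|_q$. Now apply Lemma~\ref{lem:complete} to $V$. Identity \eqref{eq:compare} holds as before, and shows that $(\nabla^\hbar-D_{\leq0})\Psi\to0$ uniformly for every section $\Psi$. The holonomy is again a multiple of the regular representation of $\Gamma$.
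\end{proof}

\subsection{Zoll Flows}
We prove the existence statement in Theorem~\ref{thm:reeb}(b). The group $\R/T\mathbb Z$ acts freely on $\wZ$, and it also acts on $Z$. Choose an invariant complex structure on $\xi$. Choose finitely many embedded tubes $O_j=(\R/T\mathbb Z)\times\Delta_j\subseteq\wZ$, on which $\alpha=dt+\lambda_0$, whose images cover $Z$. Define $g_j$ over $\Delta_j$ and extend it invariantly.

The function $\theta=t$ is defined only modulo $T$. Nevertheless, $W_j$ in \eqref{eq:W} is single-valued when $T/\e^2\in2\pi\mathbb Z$, and we restrict $\e$ to this sequence. The connections $D_j$ are basic.

Choose invariant functions $\chi_j\in C_c^\infty(O_j)$ with $\sum_j\varpi_*\chi_j^2=1$. This is done by normalizing functions of $y$. The average $\nabla^0=\sum_j\varpi_*(\chi_j^2\nabla^0_{O_j})$ is torsion-free and invariant, with $\nabla^0_\rho=\Lie_\rho$. By Lemma~\ref{lem:fedosov}, it extends to a basic formal quantum connection $D$. Lemma~\ref{lem:intertwine}(ii) and Proposition~\ref{prop:glue}(i) now give quantum connections $\nabla^\hbar\sim D$, with holonomy trivial on $\pi_1(\wZ)$.\qed

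\subsection{Periodic Orbits as Obstructions}
Let $\nabla^\hbar$, $\hbar\in\mathcal I$, be any strict quantization with a grade zero limit $\nabla^0$. All limits below are taken as $\hbar\to0$ in $\mathcal I$. We first show that $\nabla^0_\rho$ is determined up to a phase.

\begin{lemma}\label{lem:limit}
Parallel transport for $\nabla^0$ along Reeb trajectories exists. It is given by operators $P_t$ in $\Mpc$, depending smoothly on time and on the initial point, such that $P_ts(v)P_t^{-1}=s(d\Phi_tv)$.
\end{lemma}

\begin{proof}
Put $Y_u=\nabla^\hbar_u-\alpha(u)/(i\hbar)$. For $v\in\Gamma(\xi)$ we have $[\rho,v]\in\Gamma(\xi)$, so flatness gives $[Y_\rho,Y_v]=Y_{[\rho,v]}$. Integrate against the volume form $\alpha\wedge(d\alpha)^n$, for which $\operatorname{div}\rho=0$. By unitarity, for sections $\Psi$ and $\Psi'$,
$$-\int\langle Y_\rho\Psi',Y_v\Psi\rangle+\int\langle(Y_v+\operatorname{div}v)\Psi',Y_\rho\Psi\rangle=\int\langle\Psi',Y_{[\rho,v]}\Psi\rangle .$$
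Multiply by $\sqrt\hbar$ and pass to the limit, using $Y_\rho\Psi\to\nabla^0_\rho\Psi$ and $\sqrt\hbar\,Y_v\Psi\to-is(v)\Psi$. The operator $\nabla^0_\rho$ is metric, being a limit of metric operators. Integrating by parts once more, we obtain \eqref{eq:reebpart}.

By (M2), $\nabla^0_\rho$ differs by a smooth imaginary function from the Reeb component of a torsion-free spinor connection. Parallel transport is therefore an ordinary differential equation in the Lie group $\Mpc$. The last claim follows from \eqref{eq:reebpart}.
\end{proof}

Suppose now that the holonomy is trivial on $\pi_1(\wZ)$. On $\wZ$ there are then unitaries $U^\hbar(z)$, from $\SH_z$ to a fixed Hilbert space, with $d(U^\hbar\Psi)=U^\hbar\nabla^\hbar\Psi$.

\begin{proposition}\label{prop:rigid}
If $z_0\in\wZ$ and $\Phi_T(z_0)=z_0$ for some $T>0$, then $e^{iT/\hbar}$ converges and $\Phi_T$ is the identity near $z_0$.
\end{proposition}

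\begin{proof}
Take a transverse disk $\Delta$ centered at $z_0$, with $\alpha|_\Delta=\lambda_0$, and trivialize $\SH$ near $z_0$. For $y$ near $0$, let $F(y)=\Phi_{\tau(y)}(y)\in\Delta$ be the return map, with $\tau(0)=T$. Close up the trajectory from $y$ to $F(y)$ by the straight segment from $F(y)$ to $y$. The integral of $\alpha$ over this loop is $T+\CA(y)$, where
$$\CA(y)=\tau(y)-T+\tfrac12\omega_0(F(y),y).$$
Since the flow preserves $\alpha$, we have $d\tau=F^*\lambda_0-\lambda_0$. It follows that
\begin{equation}\label{eq:dA}
d\CA=\tfrac12\,\omega_0\big(F(y)-y,\ dF+dy\big).
\end{equation}

{\bf First Step.} We claim that if $y_\hbar\to0$ and $|F(y_\hbar)-y_\hbar|=o(\sqrt\hbar)$, then
\begin{equation}\label{eq:BS}
e^{-i(T+\CA(y_\hbar))/\hbar}\,\psi\longrightarrow\psi_1:=P_T(z_0)\psi\qquad\text{for every }\psi\in\CS .
\end{equation}
Put $\Psi(t,y)=P_t(y)\psi$. As $(t,y)\mapsto\Phi_t(y)$ is a local diffeomorphism, $\Psi$ is locally a smooth section, and $\nabla^0_\rho\Psi=0$. Hence
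$$\partial_t(U^\hbar\Psi)=\frac1{i\hbar}U^\hbar\Psi+o(1),$$
uniformly for $0\leq t\leq T+1$ and $y$ near $0$. Integrate this at $y=y_\hbar$ from $0$ to $\tau(y)$. Using unitarity of $U^\hbar$ and $\Psi(\tau(y_\hbar),y_\hbar)\to\psi_1$, we get
$$U^\hbar(F(y))\psi_1=e^{-i\tau(y)/\hbar}\,U^\hbar(y)\psi+o(1).$$
Next regard $\psi_1$ as a constant section near $z_0$. Then $\nabla^\hbar\psi_1-\alpha\psi_1/(i\hbar)$ has norm at most $C/\sqrt\hbar$. Integrating along the straight segment, which has length $o(\sqrt\hbar)$, gives
$$U^\hbar(y)\psi_1=e^{-i\omega_0(F(y),y)/(2\hbar)}\,U^\hbar(F(y))\psi_1+o(1).$$
Combining the last two displays and cancelling the unitary $U^\hbar(y)$ proves \eqref{eq:BS}.

Taking $y_\hbar=0$, we see that $e^{-iT/\hbar}$ converges to a unit complex number $\zeta$, and that $P_T(z_0)=\zeta$. By Lemma~\ref{lem:limit}, $d\Phi_T$ is the identity on $\xi_{z_0}=T_0\Delta$. Thus $dF(0)=1$. By \eqref{eq:dA}, the 2-jet of $\CA$ vanishes at $0$, and near $0$ we have
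\begin{equation}\label{eq:FdA}
|F(y)-y|\leq C\,|d\CA(y)| .
\end{equation}

{\bf Second Step.} Suppose that $\CA$ does not vanish identically on any neighborhood of $0$. For small $\hbar$, let $y_\hbar$ be a point closest to $0$ at which $|\CA|=\pi\hbar$. By the intermediate value theorem, these points exist and tend to $0$. Let $\mu_\hbar$ be the maximum norm of the Hessian of $\CA$ on the ball $\{|y|\leq|y_\hbar|\}$, so that $0<\mu_\hbar\to0$. Taylor's formula at the origin gives $\pi\hbar\leq\frac12\mu_\hbar|y_\hbar|^2$. Hence $l:=\sqrt{\pi\hbar/\mu_\hbar}\leq|y_\hbar|$.

On this ball $|\CA|\leq\pi\hbar$, with equality at $y_\hbar$. So the gradient of $\CA$ at $y_\hbar$ is radial. Taylor's formula along the inward radial segment of length $l$ gives
$$l\,|d\CA(y_\hbar)|\leq2\pi\hbar+\tfrac12\mu_\hbar l^2,\qquad\text{that is,}\qquad |d\CA(y_\hbar)|\leq\tfrac52\sqrt{\pi\hbar\mu_\hbar}=o(\sqrt\hbar).$$
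By \eqref{eq:FdA}, the First Step applies to $y_\hbar$. But $e^{-i\CA(y_\hbar)/\hbar}=-1$, so \eqref{eq:BS} gives $-\zeta=\zeta$, a contradiction.

Thus $\CA=0$ near $0$. By \eqref{eq:FdA}, $F(y)=y$ there, and then $\tau=T$. So $\Phi_T$ fixes a neighborhood of $0$ in $\Delta$, and therefore a neighborhood of $z_0$ in $\wZ$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:reeb}]
Suppose that a quantization as in the theorem exists and that $\wZ$ has a periodic orbit. For any $T>0$, the fixed point set of $\Phi_T$ is closed, and it is open by Proposition~\ref{prop:rigid}. Since $\wZ$ is connected, every period of one orbit is a period of all orbits. Hence the flow is Zoll, which proves (c). The convergence of $e^{iT/\hbar}$ in (b) is also contained in Proposition~\ref{prop:rigid}.
\end{proof}

Corollary~\ref{cor:weinstein} follows, since $e^{iT/\hbar}$ has no limit as $\hbar\to0$ in an interval $(0,\hbar_0)$.

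\section{Contact Spheres and Further Examples}\label{sec:examples}

\begin{example}
The contact form $\alpha=2(\cos^2\psi\,d\theta_1+\sin^2\psi\,d\theta_2)$ on $S^3$, studied in \cite[Section 5]{CHW}, is Zoll with $T=4\pi$. The Holstein--Primakoff connection given there contains the operator $\sqrt{1-\hbar(\hat N+1)/2}$, in our normalization of $\hat N$. The radicand is negative on highly excited states, so this connection is not unitary on all of $L^2(\R)$. It has a unitary truncation when the radicand vanishes on an eigenstate, that is, when $\hbar=2/k$.

These are precisely the values $T/(2\pi k)$ at which Theorem~\ref{thm:reeb}(b) gives a quantum connection on the whole Hilbert bundle. The theorem also shows that no unitary modification with a grade zero limit can be defined for all small $\hbar$. Similarly, the standard form on $S^7$ has $T=2\pi$, which gives the values $\hbar=1/k$ found in \cite{CGW}.\done
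\end{example}

\begin{example}
Consider the boundary of an ellipsoid $\{\sum_j\pi|z_j|^2/a_j\leq1\}\subset\mathbb C^{n+1}$ with the $a_j$ not all equal. It is simply connected and has periodic Reeb orbits of different minimal periods. By Theorem~\ref{thm:reeb}(c), none of its strict quantizations has a grade zero limit along any sequence $\hbar\to0$, however close the ellipsoid is to a ball. Its contact structure is nevertheless quantized to all orders by Theorem~\ref{thm:contact}.\done
\end{example}

\begin{example}
A closed Riemannian manifold of non-positive curvature has no contractible closed geodesic. By Theorem~\ref{thm:reeb}(a), its unit cotangent bundle has a strict quantization with a grade zero limit for all $\hbar>0$. In contrast, every contact form on a closed overtwisted 3-manifold has a contractible periodic Reeb orbit \cite{Hofer}, and so has no such quantization.\done
\end{example}

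\begin{example}
Trivial holonomy is singled out in \cite{CGW} because it makes transition probabilities independent of paths. Every contact form on a closed 3-manifold has a periodic Reeb orbit \cite{Taubes}. Theorem~\ref{thm:reeb}, with $\wZ=Z$, therefore shows that such a form has a strict quantization with trivial holonomy and a grade zero limit if and only if it is Zoll.\done
\end{example}

\end{document}
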